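\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Kfin}{K_0^{\mathrm{fin}}}

\begin{document}

\title[Localized indices and the reduced higher index]{Localized Indices and the Reduced Higher Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

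\begin{abstract}
The $L^2$-Lefschetz fixed point formula of B.-L. Wang and H. Wang computes the localized indices of an invariant Dirac operator from its higher index in $K_0(\ell^1(G))$. We determine how much of this formula survives, for general discrete groups, when $\ell^1(G)$ is replaced by $C^*_r(G)$ or by one of the $\ell^p$-convolution algebras between them. We construct a finitely generated group such that, for every $p>1$, the only combinations of localized indices determined by the higher index are the multiples of the $L^2$-index. For this group the canonical trace identifies the part of $K_0$ coming from finite subgroups with $\Q$. We deduce negative answers to two questions of Weinberger and Yu, even for finitely presented groups. We also obtain a proper co-compact manifold whose de Rham operator is invertible and has nonzero localized indices.
\end{abstract}

\maketitle
\tableofcontents

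\section{Introduction}

For a finite group acting on a closed manifold, the Lefschetz fixed point formula identifies certain integrals over the fixed point sets with the character values of the equivariant index. In particular, all these integrals vanish when the operator is invertible. B.-L. Wang and H. Wang \cite{WW} extended the formula to a discrete group $G$ acting properly, co-compactly and isometrically on a complete even dimensional orbifold $\fX$. For an invariant Dirac operator $D$ on a Dirac bundle $\cE$, their main theorem reads
\begin{equation}\label{eq:WW}
\ind_{(g)}D:=\tau^{(g)}_*(\mu_1[D])=\int^{orb}_{(G\backslash\fX)_{(g)}}\hat A_{(g)}(\fX)\,\ch^{\mathcal S}_{(g)}(G\backslash\cE).
\end{equation}
Here $\mu_1[D]\in K_0(\ell^1(G))$ is the higher index and $\tau^{(g)}$ sums the coefficients over the conjugacy class of $g$. The class of the identity gives the $L^2$-index, and the sum over all classes is the index of the operator on the compact orbifold $G\backslash\fX$.

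In \cite{WW} one may replace $\ell^1(G)$ by any unconditional completion inside $C^*_r(G)$ on which $\tau^{(g)}$ is continuous. The higher index that obstructs the invertibility of $D$, however, lies in $K_0(C^*_r(G))$. The following is known about this gap.
\begin{enumerate}
\item Formula \eqref{eq:WW} holds for the index in $K_0(C_r^*(G))$ if the conjugacy class has polynomial growth \cite{XY} or $G$ is hyperbolic \cite{Pu}. See \cite{CWW,PPST} for cyclic cocycles of higher degree. More generally, that index determines the right hand side whenever the reduced assembly map is rationally injective, as it is for groups that embed coarsely in Hilbert space \cite{STY}.
\item Let $P_g$ be the averaging projection of an element $g$ of finite order. Weinberger and Yu \cite{WY} conjectured that elements of distinct orders give independent classes $[P_g]$ over the maximal group $C^*$-algebra. They proved this for two elements of an arbitrary group, and left open the reduced version of even this case. Further positive results under growth conditions are in \cite{Go,Sa}.
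\item Recent preprints of OpenAI disprove the reduced Baum--Connes conjecture. In \cite{O1} the Bott class of a two-torus vanishes in $K_0(C^*_r(G))$ for a finitely generated torsion-free group. In \cite{O2} there is a projection of irrational trace, and Yu \cite{Yu} realizes every trace in $(0,1)$. These results give no relation between the classes detected by the traces $\tau^{(g)}$.
\end{enumerate}

Let $\cB_p(G)$, $1\le p\le 2$, be the completion of $\C G$ acting on both $\ell^p(G)$ and its dual. These algebras run from $\cB_1(G)=\ell^1(G)$ to $\cB_2(G)=C^*_r(G)$. Write $\mu_p[D]\in K_0(\cB_p(G))$ for the higher index. We address three questions about general groups.
\begin{enumerate}
\item For which $p$ does $\mu_p[D]$ determine the localized indices?
\item For the other values of $p$, which linear combinations of them does it determine? Is the index on $G\backslash\fX$ among these?
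\item Must the localized indices of an invertible operator vanish?
\end{enumerate}

First, Theorem~\ref{thm:main} settles (1) and (2). Every countable group embeds in a two-generator group $G$, with no new conjugacy among its elements of finite order, such that for all $1<p\le 2$ the canonical trace gives an isomorphism
\[
\Kfin(\cB_p(G))\cong\Q .
\]
The left side is the subgroup of $K_0$ generated by the representations of all finite subgroups. For this group, a combination of localized indices is determined by $\mu_p[D]$ if and only if it is a multiple of the $L^2$-index. Thus the formula \eqref{eq:WW} extends to $\cB_p(G)$ for all groups exactly when $p=1$ or the conjugacy class is trivial. (Classes of infinite order are left aside, since both sides vanish for them.)

Second, a single finitely presented group contains, for every $m\geq 2$, an element $g$ of order $m$ with
\[
m[P_g]=[1]\quad\text{in } K_0(C^*_r(G)).
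\]
This answers the reduced questions of Weinberger and Yu in the negative. It also shows that rational injectivity of the reduced assembly map fails for a finitely presented group, already on classes induced from finite subgroups. See Theorem~\ref{thm:fp}.

Third, the answer to (3) is no. Theorem~\ref{thm:deRham} gives a proper co-compact manifold on which $d+d^*$ is invertible, while its localized index at an element of order $m$ equals $-4$.

We do not decide the conjecture of Weinberger and Yu for the maximal $C^*$-algebra; see Remark~\ref{rem:max}.

The proof is an Eilenberg swindle along an infinite tower of expanders placed in a group by small cancellation. This use of expanders goes back to \cite{Gr,HLS,Os}. Linear codes on embedded expanders were introduced in \cite{O2}, following the lamp modules of \cite{Au}. A swindle along a layered graph, and the splitting of a Cayley graph into disjoint domains and a forest, appear in \cite{O1}. We add two ingredients. Our tower grows so slowly that its code gains one dimension at each step, and a cyclic group acts freely on the characters that appear at that step. Moreover, our lamps are required to commute only within one copy of the tower. Competing edges then generate free products, which allows the trivial character to select a copy. We use no result of \cite{O1,O2}.

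Section~\ref{sec:review} recalls the definitions and the results we quote. Section~\ref{sec:group} constructs the tower and the group. Section~\ref{sec:operator} proves the basic identity in $K$-theory. Section~\ref{sec:main} deduces the main theorem, and Section~\ref{sec:appl} contains the applications.

\section{A Review of Localized Indices and Graphical Presentations}\label{sec:review}

In this section we fix notation and state the facts about expanders and small cancellation on which the construction rests.

\subsection{Completions of the group algebra}
Let $1\le p\le2$ and $1/p+1/p'=1$. For a matrix $A$ indexed by a countable set, $\|A\|_{(p)}$ denotes the larger of its operator norms on $\ell^p$ and $\ell^{p'}$. Then $\|A^*\|_{(p)}=\|A\|_{(p)}$, and $\|A\|_{(1)}$ is the supremum of the absolute row and column sums. By the Riesz--Thorin theorem these norms decrease with $p$, and
\begin{equation}\label{eq:RT}
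\|A\|_{(p)}\le\|A\|_{(1)}^{1-2/p'}\,\|A\|_{(2)}^{2/p'}.
\end{equation}
Let $\cB_p(G)$ be the completion of $\C G$ for the norm $\|\cdot\|_{(p)}$ of left convolution. It is functorial for inclusions of groups, and the canonical trace $\tau^{(1)}$ is continuous on it. Let $\mu_p[D]$ be the image of $\mu_1[D]$ in $K_0(\cB_p(G))$. For a class function $\varphi$ on $G$ put
\[
\ind_\varphi D=\sum_{(g)}\varphi(g)\ind_{(g)}D .
\]
By \eqref{eq:WW} only finitely many classes contribute, all of finite order.

\begin{definition}[\bf Finite part]
A representation $\sigma$ of a finite subgroup $A\subset G$ defines a class $[A,\sigma]\in K_0(\cB_p(G))$. The subgroup generated by all these classes is denoted by $\Kfin(\cB_p(G))$.
\end{definition}

For a linear character $\chi$ of $A$, the class $[A,\chi]$ is represented by $P_\chi=|A|^{-1}\sum_{h\in A}\overline{\chi(h)}\,h$. We write $P_A$ when $\chi$ is trivial, and $P_g=P_{\langle g\rangle}$. Every class $[A,\sigma]$ is a higher index, namely that of the Dolbeault operator on $G/A\times\C P^1$ with coefficients in $G\times_A\sigma$.

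\subsection{Ramanujan graphs and small cancellation}
Put $Q_k=PSL_2(\Z/5^k)$, a group of order $60\cdot125^{k-1}$. We use the Ramanujan graphs of \cite{LPS} at these levels; see \cite[Sections 7.3 and 7.4]{Lub}, and \cite[Section 3.1]{DK} for towers of prime power level.

\begin{theorem}\label{thm:LPS}
Let $d+1$ be a prime congruent to $1$ modulo $20$. A free group $\Lambda$ of rank $d/2+1$ has compatible epimorphisms onto the groups $Q_k$ with the following properties. The sum of the free generators and their inverses has norm at most $2\sqrt{d+1}$ on the functions of mean zero in $\ell^2(Q_k)$. Every nontrivial element of the kernel of $\Lambda\to Q_k$ has length at least $k/\log(d+1)$.
\end{theorem}

Our graphs have directed edges, which a path may traverse either way. A path is {\bf reduced} if it does not backtrack. A labelling of the edges is {\bf reduced} if reduced paths carry freely reduced words.

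\begin{theorem}\label{thm:sc}
Let $X$ be a connected graph with a reduced labelling by a finite set, and let $\lambda\le1/6$. Suppose that whenever a subpath $\beta$ of a simple closed path $\Theta$ has $|\beta|\ge\lambda|\Theta|$, every path with the same label is the image of $\beta$ under a label-preserving automorphism. Let $\Gamma$ be generated by the labels, with the labels of closed paths as relators, and let $\cC$ be its Cayley graph.
\begin{enumerate}
\item Every label-preserving map $X\to\cC$ is an embedding.
\item Every nontrivial reduced closed path in $\cC$ has a subpath $\beta$ which lies on the image $\Theta$ of a simple closed path under such a map and satisfies $|\beta|>(1-3\lambda)|\Theta|$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Lemma 2.15]{GS}. Part (2) is Greendlinger's lemma, with the closed path read from its base point. To obtain this form, take a reduced diagram \cite[Lemma 2.4]{GS} and an extremal disc whose boundary, read from a vertex $v$, is a subpath of the given path. If the disc is not a single face, the curvature formula \cite[Lemma 2.14]{GS} gives two faces, each with one exterior arc and at most three interior arcs. One of these exterior arcs does not have $v$ in its interior.

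\section{A Tower of Expanders and its Group}\label{sec:group}

In this section and the next we fix $m\ge2$, an exponent $1<p\le2$, and a prime $q\equiv1\pmod m$. Let $F\subset\F_q^\times$ be the subgroup of order $m$. The letter $C$ denotes constants depending only on $m,p,q$. We choose parameters
\[
d,\quad \eta,\quad N,\quad r,\quad k_0
\]
in this order, and $k_0$ is always assumed large in terms of the others.

\subsection{The tower}
Take $d$ as in Theorem~\ref{thm:LPS}. Single out a free generator $u$ of $\Lambda$, and let $S$ consist of the other generators and their inverses. Then $|S|=d$, and $\sum_{s\in S}s$ has norm at most $4\sqrt d$ on functions of mean zero on $Q_k$.

Put $n_0=2^{k_0}$ and $k(n)=\lfloor\log_2n\rfloor$. Consider the ladder with {\bf nodes} $(n,\pm)$, $n\ge n_0$, and three {\bf arrows} of each {\bf height} $n\ge n_0$:
\[
\begin{array}{ll}
\text{up:}&(n,+)\to(n+1,+),\\
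\text{down:}&(n+1,-)\to(n,-),\\
\text{rung:}&(n,+)\to(n,-).
\end{array}
\]
Each node $\nu=(n,\pm)$ has its own vertex set $V_\nu=Q_{k(n)}\times F$. Number the points of each fibre of $Q_{k+1}\to Q_k$ from $1$ to $125$. For an arrow $\alpha:\nu\to\nu'$ of height $n$ we can then write
\[
V_\nu=Q_{k(n)}\times I\times F,\qquad V_{\nu'}=Q_{k(n)}\times I'\times F,
\]
where each of $I,I'$ is $\{1\}$ or $\{1,\dots,125\}$. The {\bf type} $t$ of $\alpha$ records its kind (up, down or rung), the parity of $n$, and $(I,I')$. Different arrows at one node have different types. Number the possible quadruples $(t,i,i',f)$, with $i\in I$, $i'\in I'$, $f\in F$, by distinct integers $1\le a(t,i,i',f)\le C$. The edges of $\alpha$ are
\[
(x,i,h)\longrightarrow(x\,u^asu^{-a},\,i',\,hf),\qquad a=a(t,i,i',f),
\]
for all $x,i,i',h,f$ and $s\in S$. Such an edge has {\bf colour} $(t,i,i',f,s)$ and {\bf scale} $k(n)$.

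Let $X$ be the resulting graph. There are at most $Cd$ colours, and each vertex meets at most one edge of each colour. Let $\Delta$ be the number of colours, which bounds the degree. The group $F$ acts freely on $X$ through the last coordinate and preserves colours. Put $Z=F\backslash X$.

Let $w_t=(dm\sqrt{|I||I'|})^{-1}$. For a set $B$ of edges of $\alpha$, let $A_B$ be $w_t$ times its $V_{\nu'}\times V_\nu$ adjacency matrix, and write $A_\alpha$ when $B$ consists of all edges. The row and column sums of $A_\alpha$ are $(|I|/|I'|)^{\pm1/2}\le12$. Let $\bar A_\alpha$ be the matrix with all entries equal to $(|V_\nu||V_{\nu'}|)^{-1/2}$.

\begin{lemma}\label{lem:tower}
\begin{enumerate}
\item $\|A_\alpha-\bar A_\alpha\|_{(2)}\le4d^{-1/2}$. In particular $X$ is connected.
\item If $B$ contains at most a proportion $\delta\le1$ of the edges of $\alpha$, then $\|A_B\|_{(2)}\le3\delta^{1/4}+4d^{-1/2}$.
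\item There is $c=c(m,d)>0$ such that a nontrivial reduced closed path in $Z$ whose edges all have scale at least $k$ has length at least $ck$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The adjacency matrix consists of $m|I'|\times m|I|$ blocks, each a conjugate of $\sum_{s\in S}s$. Each block is within $4\sqrt d$ of $d$ times the projection onto the constants.

(2) Call a vertex heavy if more than a proportion $\sqrt\delta$ of its edges in $\alpha$ lie in $B$. On either side at most a proportion $\sqrt\delta$ of the vertices is heavy. By (1), the edges with both ends heavy contribute norm at most $\sqrt\delta+4d^{-1/2}$. By the Schur test, the edges of $B$ whose tail is not heavy contribute at most $\delta^{1/4}$, and so do the remaining ones.

(3) Assign $u^asu^{-a}$ to each edge, and its inverse to the reverse traversal. Two consecutive edges of a reduced path with the same $a$ belong to the same arrow. They are traversed in opposite directions and have different letters $s$, so their contributions do not cancel. The subgroups $u^a\langle S\rangle u^{-a}$ generate their free product. Hence the product along the path is a nontrivial element of $\Lambda$, of length at most $C$ times that of the path. Its image in $Q_k$ is trivial, and Theorem~\ref{thm:LPS} applies.
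\end{proof}

\subsection{Labels}
Choose $0<\eta\le\min\{c/100,\,1/(2p')\}$ with $\Delta^{16\eta}\le2$, and put $\ell_k=\lceil\eta k\rceil$. For $k\ge k_0$ we have
\begin{equation}\label{eq:ell}
20\ell_k\le c(k-1)\le2^{k-2},\qquad 6\ell_{k+2}+1\le7\ell_k,\qquad\Delta^{7\ell_k+3}\le2^{k/2}.
\end{equation}
The heights of adjacent edges differ by at most one. So a path of length at most $2^{k-2}$ that meets an edge of scale $k$ uses only the scales $k-1,k$, or only the scales $k,k+1$. Lemma~\ref{lem:tower}(3) now gives
\begin{equation}\label{eq:girth}
|\gamma|\ge20\ell_k
\end{equation}
for every nontrivial reduced closed path $\gamma$ in $Z$ that meets an edge of scale $k$.

The next proposition is a variant of Osajda's labelling theorem \cite{Os}. Its proof uses Rosenfeld's counting method \cite{Ro}, as in \cite{EG}.

\begin{proposition}\label{prop:labels}
There is $N=N(\Delta,\eta)$ and a labelling of $Z$, refining the colouring with $N$ labels for each colour, such that a reduced path of length $\ell_k$ containing an edge of scale $k$ is the only path in $Z$ with its label.
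\end{proposition}

\begin{proof}
For $k\ge k_0-1$ let $Z_k$ be the subgraph formed by the edges of scales $k$ and $k+1$. It has at most $C\,250^k\le2^{8k}$ vertices, and its girth exceeds $\ell_k$. Choose an integer $b$ with
\[
\sum_{j\ge1}2\ell_j\Delta^{\ell_j}2^{8j}b^{-\ell_j/3}\le1 .
\]
We construct successively functions $\kappa_k$ from the edges of $Z_k$ to $\{1,\dots,2b\}$. The $k$-word of a path in $Z_k$ lists the colours, directions and $\kappa_k$-values of its edges. We require that, for all $j\le k$, the $k$-word of a reduced path of length $\ell_j$ is not the $j$-word of a path in $Z_j$, unless $j=k$ and the paths coincide.

Suppose $\kappa_j$ is given for $j<k$. For a set $Y$ of edges of $Z_k$, let $M(Y)$ count the functions on $Y$ that satisfy the requirement for paths within $Y$. We show by induction on $|Y|$ that $M(Y)\ge bM(Y\setminus\{e\})$ for $e\in Y$. This gives the existence of $\kappa_k$.

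The admissible functions on $Y\setminus\{e\}$ have $2bM(Y\setminus\{e\})$ extensions to $Y$. An inadmissible extension has a reduced path $\gamma$ through $e$, of some length $\ell_j$, that matches a path $\gamma'$ in $Z_j$. The colours and directions determine $\gamma'$ from its initial vertex, so there are at most $2\ell_j\Delta^{\ell_j}2^{8j}$ such pairs.

Fix a pair. There is a set $Y'$ of at least $\ell_j/3$ edges of $\gamma$, containing $e$, on which the values are determined by those on $Y\setminus Y'$. For $j<k$, take all edges of $\gamma$. For $j=k$, neither path repeats an edge, and their $i$-th edges differ for every $i$ because $\gamma\ne\gamma'$. Pairing these edges defines a graph of degree at most two on the edges of $\gamma$, and we take a maximal independent set containing $e$. By induction the pair accounts for at most
\[
M(Y\setminus Y')\le b^{1-\ell_j/3}M(Y\setminus\{e\})
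\]
extensions. So at most $bM(Y\setminus\{e\})$ extensions are inadmissible, as required.

Label an edge $e$ of scale $k$ by its colour, $k\bmod3$, $\kappa_{k-1}(e)$ and $\kappa_k(e)$. Thus $N=12b^2$. Let $\gamma$ be as in the statement, so that $\gamma\subset Z_j$ with $j\in\{k-1,k\}$, and let $\gamma'$ have the same label. The residues modulo $3$ show that the scales along $\gamma'$ are those along $\gamma$ shifted by a constant $i$. The $(j+i)$-word of $\gamma'$ is then the $j$-word of $\gamma$. Comparing initial segments of length $\ell_{\min(j,j+i)}$, we find that $i=0$ and that the paths start at the same vertex. Hence $\gamma=\gamma'$.
\end{proof}

\subsection{Copies of the tower}
Lift the labelling to $X$. A {\bf piece} is a trivial path, or a reduced path in $X$ whose label is also carried by a path outside its $F$-orbit. A piece containing an edge of scale $k$ is shorter than $\ell_k$. By \eqref{eq:girth}, a piece on a simple closed path $\Theta$ is shorter than $|\Theta|/20$. So Theorem~\ref{thm:sc} applies with $\lambda=1/20$. Let $\Gamma$ and $\cC$ be as there, and fix a label-preserving embedding $X\subset\cC$.

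Each element of $F$ acts on $X$ as left multiplication by a unique element of $\Gamma$. Sending a label of colour $(t,i,i',f,s)$ to $f$ defines a homomorphism $\Gamma\to F$ which is a left inverse of this map $F\to\Gamma$. Thus $F$ is a retract of $\Gamma$.

The subgraphs $R=gX$, indexed by $gF\in\Gamma/F$, are called {\bf copies}. Pieces, scales and the sets $V_\nu$ are carried to each copy by translation. A reduced path lying in two different copies is a piece of both. Two vertices of $R$ are {\bf far} in $R$ if no concatenation of three pieces joins them. Two edges are far in $R$ if each end of one is far from each end of the other. If $v$ is an end of an edge of scale $k$ and $v'$ is not far from $v$, then
\begin{equation}\label{eq:near}
\operatorname{dist}_R(v,v')\le3\ell_{k+1}.
\end{equation}

In the next two proofs, $\beta\subset\Theta\subset R^*$ are the subpath, simple closed path and copy given by Theorem~\ref{thm:sc}(2). So $|\beta|>\frac{17}{20}|\Theta|$ and $|\Theta|\ge20$. A subpath of $\beta$ that is geodesic in $\cC$ or in $R^*$ has length at most $|\Theta|/2$.

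\begin{lemma}\label{lem:forest}
There are a spanning tree $\cT$ of $\cC$ and pairwise disjoint vertex sets $R^\circ\subset R$, one for each copy, with the following properties.
\begin{enumerate}
\item Every edge outside $\cT$ is an edge of some copy $R$ with both ends in $R^\circ$.
\item In each copy, $|V_\nu\setminus R^\circ|\le2^{-k_0}|V_\nu|$ for every node $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cT$ be a tree of geodesics $[1,v]$ from the identity. Put $v\in R^\circ$ if some nontrivial terminal segment of $[1,v]$ lies in $R$ and in no other copy. Terminal segments are nested, so these sets are disjoint.

(1) Let $e$ be an edge outside $\cT$, from $v$ to $v'$. Apply Theorem~\ref{thm:sc} to $[1,v]\,e\,[v',1]$. Since $\beta$ is not geodesic, it has the form $\beta_1e\beta_2$. Each $\beta_i$ is geodesic, so each has length greater than $\frac7{20}|\Theta|-1\ge\frac1{20}|\Theta|$. Neither is a piece, and therefore $v,v'\in(R^*)^\circ$.

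(2) Let $v,v'\in R\setminus R^\circ$. The maximal terminal segments of $[1,v]$ and $[1,v']$ lying in $R$ are pieces. Let $x,x'$ be their initial vertices, and let $\gamma$ be a geodesic of $R$ from $x$ to $x'$. We claim that $\gamma$ is a piece. If $\gamma$ is nontrivial, then $[1,x]\,\gamma\,[x',1]$ is reduced, and we apply Theorem~\ref{thm:sc} to it. If $R^*=R$, then by maximality $\beta$ lies within one of the three geodesics, which is impossible. So the part of $\beta$ in $\gamma$ is a piece. As $\frac12+\frac1{20}<\frac{17}{20}$, the path $\beta$ contains all of $\gamma$, which proves the claim.

Thus $v$ and $v'$ are not far. For $\nu=(n,\pm)$ and $k=k(n)$, it follows from \eqref{eq:near} and \eqref{eq:ell} that $|V_\nu\setminus R^\circ|\le2^{k/2}\le2^{-k}|V_\nu|$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $R_1,\dots,R_n$ be copies with $R_i\ne R_{i+1}$, and let $v_0,\dots,v_n$ be vertices with $v_{i-1},v_i\in R_i$. Suppose $v_{i-1}$ and $v_i$ are far in $R_i$ for $i=1$ and for all $i<n$. Then $v_0\ne v_n$.
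\end{lemma}

\begin{proof}
Join $v_{i-1}$ to $v_i$ by a geodesic of $R_i$. At each junction cancel the maximal backtrack, which is a piece. What remains of the $i$-th geodesic, say $\gamma_i$, is not a piece when $v_{i-1}$ and $v_i$ are far. Hence $\gamma_1\cdots\gamma_n$ is nontrivial and reduced.

Suppose it is closed, and apply Theorem~\ref{thm:sc}. If $R_i\ne R^*$, the part of $\beta$ in $\gamma_i$ is a piece. So $\beta$ can contain all of $\gamma_i$, for $i<n$, only if $R_i=R^*$. Since consecutive copies differ, $\beta$ consists of at most one geodesic of $R^*$ and at most two pieces. Then $|\beta|\le\frac{12}{20}|\Theta|$, a contradiction.
\end{proof}

\subsection{Codes and the lamp group}
Choose $r$ with $q^{r(p-1)}\ge N$. Put $E^0=\F_q^r$ and $E=E^0\oplus\F_qz$. Let $K$ be the $\F_q$-vector space with basis $\epsilon_1,\epsilon_2,\dots$, on which $F$ acts by scalars, and let $K_n$ be the span of $\epsilon_1,\dots,\epsilon_n$. For an arrow $\alpha$ of height $n$, put $K_\alpha=K_n$ if $\alpha$ is a rung and $K_\alpha=K_{n+1}$ otherwise.

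\begin{lemma}\label{lem:code}
There are linear maps $\phi_e:E\to K$, one for each edge $e$ of $X$, such that $\phi_{fe}=f\phi_e$ for $f\in F$ and the following hold.
\begin{enumerate}
\item If $e$ belongs to an arrow $\alpha$ of height $n$, and its head has last coordinate $h\in F$, then $\phi_e(E^0)\subset K_\alpha$ and $\phi_e(z)\in h\epsilon_{n+1}+K_n$.
\item A nonzero linear functional on $K_\alpha$ vanishes on $\phi_e(E^0)$ for at most a proportion $2q^{-r}$ of the edges $e$ of $\alpha$.
\item If a finite sum $\sum_e\phi_e(x_e)$ is zero and $x_{e_0}\ne0$, then $x_{e_1}\ne0$ for some edge $e_1$ far from $e_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the arrows one at a time, by increasing height. For an arrow of height $n$, put $k=k(n)$, order its $F$-orbits of edges, and choose a representative of each. There are between $125^{k-1}$ and $Cd\,125^k$ orbits. Choose the maps of the representatives independently and uniformly subject to (1), and extend equivariantly.

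By Hoeffding's inequality, (2) fails with probability at most
\[
q^{n+1}\exp(-2q^{-2r}125^{k-1}).
\]
We also ask that each $\phi_e$ be injective, and that its image meet trivially the span of the images of the $\phi_{e'}$, where $e'$ runs over the edges of earlier orbits within distance $7\ell_k$ of $e$. By \eqref{eq:ell}, at most $2^{k/2}$ edges are involved. The image of each basis vector of $E$ is uniform on an affine space of dimension at least $n$. So this fails for some representative with probability at most
\[
Cd\,125^k(r+1)\,q^{(r+1)2^{k/2}-n}.
\]
Since $2^k\le n<2^{k+1}$, both bounds are less than $1/2$, whatever the earlier choices were. Hence a suitable choice exists at every step.

Suppose that (3) fails for an edge $e_0$ of scale $j$. By \eqref{eq:near}, the edges with $x_e\ne0$ are within distance $6\ell_{j+1}+1$ of each other and have scale at least $j-1$. By \eqref{eq:girth} they lie in distinct $F$-orbits. Let $e$ be the one in the latest orbit, of scale $k$. The others are within distance $7\ell_k$ of $e$, and $\phi_e(x_e)$ lies in the span of their images. This contradicts the choice of $\phi_e$.
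\end{proof}

Take a copy $E_e$ of $E$ for every edge $e$ of $\cC$, and let $\Gamma$ permute these groups. The map $\sum\phi_e:\bigoplus_{e\subset X}E_e\to K$ is $F$-equivariant, and it is onto by (2). Let $\cN_X$ be its kernel, and put $\cN_{gX}=g\cN_X$.

\begin{definition}[\bf The group $G_{m,p}$]
Let $L$ be generated by the groups $E_e$, subject to the following relations for each copy $R$: the groups $E_e$ with $e\subset R$ commute, and $\cN_R$ is trivial. Put $G_{m,p}=L\rtimes\Gamma$.
\end{definition}

This group retracts onto $F$ and receives a homomorphism from $K\rtimes F$. It is generated by $\Gamma$ and the finitely many $E_e$ with tail $1$, so it is finitely generated. Once the parameters are fixed, the functions $\kappa_k$ and the maps $\phi_e$ can be found by successive finite searches. We choose them in this way, and then $G_{m,p}$ is recursively presented.

\begin{proposition}\label{prop:free}
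Let $e^1,\dots,e^N$ be the edges of $\cC$ of one colour with a given tail $v$, or with a given head $v$. Then $E_{e^1},\dots,E_{e^N}$ embed in $L$ and generate their free product.
\end{proposition}

\begin{proof}
A chain from $e^j$ consists of edges $e_0=e^j,e_1,\dots,e_n$, $n\ge0$, and copies $R_1,\dots,R_n$ such that $R_i\ne R_{i+1}$ and $e_{i-1},e_i$ are far in $R_i$. By Lemma~\ref{lem:chain}, the edges of a chain are distinct. Let $\Sigma_j$ be the set of last edges of chains from $e^j$.

We claim that no copy meets both $\Sigma_i$ and $\Sigma_j$ for $i\ne j$. Otherwise choose a copy $R$ containing the last edges of a chain from $e^i$, with copies $R_1,\dots,R_n$, and a chain from $e^j$, with copies $R'_1,\dots,R'_{n'}$, such that $n+n'$ is minimal. No copy contains both $e^i$ and $e^j$, since they have the same colour. So we may assume $n'>0$, and $R_1\ne R_1'$ if $n>0$. Minimality gives $R\ne R'_{n'}$. Apply Lemma~\ref{lem:chain} to
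\[
R_n,\dots,R_1,R'_1,\dots,R'_{n'},R,
\]
using one end of each edge, and $v$ for $e^i$ and $e^j$. The last copy $R$ returns to the first vertex, which is a contradiction. This proves the claim, and it follows that the sets $\Sigma_j$ are disjoint.

Next, in the vector space $\bigoplus_{e\subset\cC}E_e$ we claim that
\begin{equation}\label{eq:indep}
E_{e^j}\cap\Big(\sum_R\cN_R+\bigoplus_{e\notin\Sigma_j}E_e\Big)=0.
\end{equation}
Otherwise there are finitely many $x^R\in\cN_R$ whose sum is nonzero at $e_0=e^j$ and zero at all other edges of $\Sigma_j$. Choose $R_1$ with $x^{R_1}_{e_0}\ne0$. By Lemma~\ref{lem:code}(3), $x^{R_1}_{e_1}\ne0$ for some $e_1$ far from $e_0$ in $R_1$. As $e_1\in\Sigma_j\setminus\{e^j\}$, there is $R_2\ne R_1$ with $x^{R_2}_{e_1}\ne0$. Continuing, we get an infinite chain inside a finite set of edges, which is impossible.

By \eqref{eq:indep} there is a linear map $\lambda_j:\bigoplus_eE_e\to E_{e^j}$ that is the identity on $E_{e^j}$ and kills all $\cN_R$ and all $E_e$ with $e\notin\Sigma_j$. Map $E_e$ to $E_{e^1}*\cdots*E_{e^N}$ by $\lambda_j$ if $e\in\Sigma_j$, and trivially if $e$ lies in no $\Sigma_j$. On each copy this agrees with a single $\lambda_j$, so the relations of $L$ hold. The resulting homomorphism is a left inverse of $E_{e^1}*\cdots*E_{e^N}\to L$.
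\end{proof}

Let $P_e\in\C L$ be the averaging projection of $E^0_e$.

\begin{lemma}\label{lem:bessel}
For $e^1,\dots,e^N$ as above, $\rho\in\{p,p'\}$ and $\zeta\in\ell^\rho(L)$,
\[
\sum_{j=1}^N\|P_{e^j}\zeta\|_\rho^\rho\le2^\rho\|\zeta\|_\rho^\rho .
\]
\end{lemma}

\begin{proof}
The left side is $\sum_Yq^{r(1-\rho)}|\sum_{x\in Y}\zeta(x)|^\rho$, where $Y$ runs over the cosets $E^0_{e^j}x$. By Proposition~\ref{prop:free}, the incidence graph of points and cosets is a forest. Root each component at a point, and split each inner sum into the parent of $Y$ and its children. A point is a child of at most one coset, so by H\"older's inequality the children alone give at most $\|\zeta\|_\rho^\rho$. The parents alone give at most $Nq^{r(1-\rho)}\|\zeta\|_\rho^\rho\le\|\zeta\|_\rho^\rho$. Minkowski's inequality finishes the proof.
\end{proof}

\section{An Invertible Operator over the Group Algebra}\label{sec:operator}

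In this section $G=G_{m,p}$ and $\chi$ is a character of $F$. We construct a matrix $W$ over $\C G$ and show that it is close to a partial isometry $W^0$, which is not $G$-invariant. This will give $[P_\chi]=[P_F]$.

\subsection{The operator and its model}
Extend $\chi$ to a character $\psi$ of $\F_q^\times$, and put $\psi(0)=0$. A linear functional $y$ on an $\F_q$-vector space is identified with the character $\exp(2\pi iy(\cdot)/q)$. For a vector $x$, let $\Psi(x)\in\C[\F_qx]$ be the element with Fourier transform $y\mapsto\psi(y(x))$. Then $\Psi$ commutes with linear maps, $\|\Psi(x)\|_{\ell^1}\le q$, and $\Psi(fx)=\chi(f)\Psi(x)$ for $f\in F$. Let $\pi_n\in\C K$ be the averaging projection of $K_n$, and put $\theta_n=\pi_n\Psi(\epsilon_{n+1})$. In $\C[K\rtimes F]$ we have
\begin{equation}\label{eq:theta}
\theta_n^*\theta_n=\theta_n\theta_n^*=\pi_n-\pi_{n+1},\qquad f\theta_nf^{-1}=\chi(f)\theta_n .
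\end{equation}
We use the same symbols for the images in $\C G$.

An element $\sum_{g\in\Gamma}a_gg$ of $\C G$, with $a_g\in\C L$, acts on $\ell^\rho(G)=\bigoplus_{v\in\Gamma}v^{-1}\ell^\rho(L)$ by the matrix with entries $va_{v^{-1}v'}v^{-1}$. Put
\[
\Omega=\Gamma\sqcup(Q_{k_0}\times\Gamma).
\]
Square matrices of size $1+|Q_{k_0}|$ over $\C G$ are thus the same as $\Omega\times\Omega$ matrices $A$ over $\C L$ that satisfy $A(gv,gv')=gA(v,v')g^{-1}$ and are supported on finitely many $\Gamma$-orbits. The norm $\|\cdot\|_{(p)}$, taken on $\Omega\times L$, is also defined for matrices that are not equivariant. Let $J$ be the diagonal projection onto the first part $\Gamma$ of $\Omega$.

Call $Q_{k_0}\times gF\subset\Omega$ the {\bf apex} of the copy $gX$. Add two nodes $(*,\pm)$ to the ladder, both having the apex of $X$ as vertex set. Add also two {\bf apex arrows}
\[
(*,+)\to(n_0,+),\qquad(n_0,-)\to(*,-),
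\]
which carry no edges. For each node $\nu$ define a unit vector $\xi_\nu=|V_\nu|^{-1/2}\omega_\nu$ on $V_\nu$, where $\omega_\nu(x,h)=1$ if $\nu$ has sign $+$, and $\omega_\nu(x,h)=\chi(h)$ if it has sign $-$. For each arrow put
\[
b_\alpha=\begin{cases}\pi_{n+1}&\text{for an up or down arrow of height }n,\\ \theta_n&\text{for the rung of height }n,\\ \pi_{n_0}&\text{for an apex arrow.}\end{cases}
\]

\begin{definition}[\bf The operator $W$]
An edge $e$ of $\cC$ of colour $(t,i,i',f,s)$ has weight
\[
W_e=w_tP_e,\qquad W_e=w_t\chi(f)P_e,\qquad\text{or}\qquad W_e=w_t\Psi(z_e)P_e,
\]
according as $t$ is up, down or rung. Here $z_e\in E_e$ is the copy of $z$. The matrix $W$ is the sum of these weights, each placed in the row of the head and the column of the tail, and of the translates over $\Gamma/F$ of the matrices $\xi_{\nu'}\xi_\nu^*\,b_\alpha$ for the two apex arrows $\alpha:\nu\to\nu'$.
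\end{definition}

The two apex matrices are $F$-invariant, so $W$ is a well-defined matrix over $\C G$. Let $P^\pm$ be the sum of the translates of $\xi_{(*,\pm)}\xi_{(*,\pm)}^*\pi_{n_0}$. These projections are $\pi_{n_0}P_F$ and $\pi_{n_0}P_\chi$, tensored with a scalar projection of rank one. By construction,
\begin{equation}\label{eq:corner}
W=(J+P^-)W(J+P^+).
\end{equation}

For a copy $R$, translate the vectors $\xi_\nu$ and the elements $\pi_n,b_\alpha$ to $R$, keeping the same notation. Let $\xi^\circ_\nu$ be the restriction of $\xi_\nu$ to $R^\circ$, normalized to length one; at the apex put $\xi_\nu^\circ=\xi_\nu$. Define
\[
W^0_R=\sum_{\alpha:\nu\to\nu'}\xi^\circ_{\nu'}(\xi^\circ_\nu)^*\,b_\alpha,\qquad
\Pi_R=\sum_{n\ge n_0,\,\pm}\xi^\circ_{(n,\pm)}(\xi^\circ_{(n,\pm)})^*\,\pi_n,
\]
where the first sum includes the apex arrows. Different copies use disjoint subsets of $\Omega$, so we can form $W^0=\bigoplus_RW^0_R$ and the projection $\Pi=\bigoplus_R\Pi_R\le J$. The vertex sets of adjacent nodes have sizes within a factor $125$ of each other. Hence $\|W^0\|_{(1)}\le C$.

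\begin{lemma}\label{lem:model}
$(W^0)^*W^0=\Pi+P^+$ and $W^0(W^0)^*=\Pi+P^-$.
\end{lemma}

\begin{proof}
In each copy, the three arrows of height $n$ form the block
\[
\begin{pmatrix}\theta_n&\pi_{n+1}\\ \pi_{n+1}&0\end{pmatrix}
\]
from the nodes $(n,+),(n+1,-)$ to the nodes $(n,-),(n+1,+)$. By \eqref{eq:theta} it is a partial isometry whose initial and final projections are both $\operatorname{diag}(\pi_n,\pi_{n+1})$. Among these blocks and the two apex arrows, each node $(n,\pm)$ occurs once as a source and once as a target. The node $(*,+)$ occurs only as a source, and $(*,-)$ only as a target.
\end{proof}

\subsection{The norm estimate}

\begin{proposition}\label{prop:estimate}
We have
\[
\|W-W^0\|_{(p)}\le C\big(d^{-1/p'}+q^{-r/(2p')}+2^{-k_0/(2p')}\big).
\]
\end{proposition}

\begin{proof}
Write $W=W_{\cT}+W_{\mathrm{ap}}+\bigoplus_RW_R$. Here $W_R$ consists of the edges of $R$ with both ends in $R^\circ$, together with the entries between $R^\circ$ and the apex of $R$. The term $W_{\mathrm{ap}}$ consists of the remaining apex entries, and $W_{\cT}$ of the remaining edges. These edges lie in $\cT$ by Lemma~\ref{lem:forest}. Let $\rho\in\{p,p'\}$.

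\emph{The tree.} Split $W_{\cT}=W_1+W_2$, where the edges of $W_1$ point away from the identity and those of $W_2$ point towards it. Each row of $W_1$ contains at most one weight. Each weight $W_e$ is $P_e$ times a commuting element of $\ell^1$-norm at most $C/d$. Applying Lemma~\ref{lem:bessel} to each of the at most $Cd$ colours gives
\[
\|W_1\zeta\|_\rho^\rho\le\sum_{v\in\Gamma}\ \sum_{e\text{ with tail }v}(C/d)^\rho\|P_e\zeta(v)\|_\rho^\rho\le Cd^{1-\rho}\|\zeta\|_\rho^\rho .
\]
The same argument, with heads in place of tails, applies to $W_2^*$. Hence $\|W_{\cT}\|_{(p)}\le Cd^{-1/p'}$.

\emph{The apex entries.} Let $V^R$ be the set $V_{(n_0,-)}$ in the copy $R$, let $\pi^R$ be the translate of $\pi_{n_0}$, and put $\ell=\ell_{k_0}$. Fix two colours of the rung of height $n_0$. From any $v\in V^R$ there is a reduced path $e_1\cdots e_\ell$ in that rung of $R$ which uses these colours alternately. It is too long to be a piece, so it determines $R$. By Lemma~\ref{lem:code}(1), $\pi^R=\pi^RP_{e_\ell}\cdots P_{e_1}$. Sum over all paths of $\cC$ from $v$ with these colours and directions, and apply Lemma~\ref{lem:bessel} $\ell$ times. This gives
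\[
\sum_{R:\ v\in V^R}\|\pi^R\zeta(v)\|_\rho^\rho\le2^{\rho\ell}\|\zeta(v)\|_\rho^\rho .
\]
Let $W_3$ be the part of $W_{\mathrm{ap}}$ that maps into the apexes. Its entries are $|V^R|^{-1}\pi^R$ times scalars of modulus one, and each apex has $|V^R|$ points. By H\"older's inequality and Lemma~\ref{lem:forest}(2),
\[
\|W_3\zeta\|_\rho^\rho\le\sum_R\Big(\frac{|V^R\setminus R^\circ|}{|V^R|}\Big)^{\rho-1}\sum_{v\in V^R}\|\pi^R\zeta(v)\|_\rho^\rho\le2^{\rho\ell-k_0(\rho-1)}\|\zeta\|_\rho^\rho .
\]
The adjoint of the other part is treated in the same way, using $(n_0,+)$. Since $\eta\le1/(2p')$, we obtain $\|W_{\mathrm{ap}}\|_{(p)}\le C2^{-k_0/(2p')}$.

\emph{The blocks.} After translation, all entries of $W_R-W^0_R$ come from the commutative algebra $\C K$. Its $\ell^2$-norm is therefore at most the supremum of the norms of the scalar matrices obtained by evaluating at the characters $y$ of $K$. Fix $y$ and an arrow $\alpha:\nu\to\nu'$ other than an apex arrow. Let $W_\alpha(y)$ be the matrix formed by the weights of all edges of $\alpha$.

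If $y$ vanishes on $K_\alpha$, then Lemma~\ref{lem:code}(1) shows that an edge from $v$ to $v'$ has weight
\[
w_t\,\omega_{\nu'}(v')\,\overline{\omega_\nu(v)}\;b_\alpha(y),
\]
and Lemma~\ref{lem:tower}(1) applies. Otherwise $b_\alpha(y)=0$. In that case all weights have modulus at most $w_t$, and by Lemma~\ref{lem:code}(2) at most a proportion $2q^{-r}$ of them is nonzero. So Lemma~\ref{lem:tower}(2) applies. In both cases
\[
\|W_\alpha(y)-\xi_{\nu'}\xi_\nu^*\,b_\alpha(y)\|_{(2)}\le C(d^{-1/2}+q^{-r/4}).
\]
Compression to $R^\circ$ does not increase this error. Normalizing the restricted vectors changes the term of any arrow, including an apex arrow, by at most $2^{-k_0}$. Arrows of the same type have no node in common, and the number of types is bounded. Therefore
\[
\|W_R-W_R^0\|_{(2)}\le C(d^{-1/2}+q^{-r/4}+2^{-k_0}).
\]
The row and column sums give $\|W_R-W^0_R\|_{(1)}\le C$. Now use \eqref{eq:RT} and take the supremum over $R$.
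\end{proof}

\subsection{The identity in $K$-theory}

\begin{theorem}\label{thm:core}
Let $m\ge2$ and $1<p\le2$. There is a finitely generated, recursively presented group $G_{m,p}$, retracting onto a cyclic subgroup $F$ of order $m$, such that
\[
[P_\chi]=[P_F]\quad\text{in }K_0(\cB_p(G_{m,p}))
\]
for every character $\chi$ of $F$. In particular $m[P_F]=[1]$.
\end{theorem}

\begin{proof}
Put $T=W+J-JW^*WJ$, a matrix over $\C G$. By \eqref{eq:corner}, $T=(J+P^-)T(J+P^+)$. By Lemma~\ref{lem:model}, the same expression in $W^0$ is $T^0=W^0+J-\Pi$, and
\[
(T^0)^*T^0=J+P^+,\qquad T^0(T^0)^*=J+P^-.
\]
Since $\|W^0\|_{(p)}\le C$, Proposition~\ref{prop:estimate} allows us to choose $d$, then $r$, and then $k_0$ so large that, for every $\chi$,
\[
\|T^*T-(J+P^+)\|_{(p)}<1,\qquad\|TT^*-(J+P^-)\|_{(p)}<1 .
\]
These inequalities involve only matrices over $\C G$. By the Neumann series, $T^*T$ and $TT^*$ are invertible in the corresponding corners of the matrix algebra over $\cB_p(G)$. So $T$ is an equivalence between $J+P^+$ and $J+P^-$, and
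\[
[\pi_{n_0}P_F]=[\pi_{n_0}P_\chi].
\]
Finally put $\theta=\sum_{n=0}^{n_0-1}\theta_n$. By \eqref{eq:theta}, $\theta^*\theta=\theta\theta^*=1-\pi_{n_0}$ and $P_\chi\theta=\theta P_F$. Hence $[(1-\pi_{n_0})P_F]=[(1-\pi_{n_0})P_\chi]$. Adding the two identities gives $[P_F]=[P_\chi]$, and the last assertion follows from $\sum_\chi P_\chi=1$.
\end{proof}

\section{Localized Indices and the Higher Index}\label{sec:main}

In this section we pass from one cyclic subgroup to all finite subgroups, and from one exponent to all exponents.

\begin{lemma}\label{lem:finite}
Every finite group $A$ is a retract of a countable group $\hat A$ such that $[A,\sigma]=\dim\sigma\cdot[P_A]$ in $K_0(\cB_p(\hat A))$ for all representations $\sigma$ of $A$ and all $1<p\le2$.
\end{lemma}

\begin{proof}
Let $\chi$ be a linear character of order $m\ge2$ of a subgroup $A'\subset A$, and let $p=1+1/j$ with $j\ge1$. Identify $A'/\ker\chi$ with $F$, and let $G'$ be the fibre product of $G_{m,p}\to F$ and $A'\to F$. Then $A'$ is a retract of $G'$, and $G'\to G_{m,p}$ is onto with finite kernel. Sending an element of $G_{m,p}$ to the average of its preimages defines a contractive homomorphism $\cB_p(G_{m,p})\to\cB_p(G')$. So Theorem~\ref{thm:core} gives $[A',\chi]=[A',1]$ in $K_0(\cB_p(G'))$, and hence also for all larger exponents.

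Amalgamate all these groups $G'$ with $A$ along the subgroups $A'$. The result $\hat A$ retracts onto $A$. By Brauer's induction theorem in dimension zero \cite[Proposition 1.5]{De}, the virtual representation $\sigma-\dim\sigma\cdot1$ is an integral combination of the $\operatorname{Ind}_{A'}^A(\chi-1)$. Each of these has class zero.
\end{proof}

\begin{theorem}\label{thm:main}
Every countable group $H$ embeds in a two-generator group $G$ such that non-conjugate elements of finite order in $H$ remain non-conjugate in $G$, and the following hold for every $1<p\le2$.
\begin{enumerate}
\item The canonical trace $\tau^{(1)}_*:\Kfin(\cB_p(G))\to\Q$ is an isomorphism.
\item Let $\varphi$ be a class function on $G$. As $D$ ranges over the invariant Dirac operators on proper co-compact $G$-orbifolds, $\ind_\varphi D$ depends only on $\mu_p[D]$ if and only if $\varphi$ vanishes on all nontrivial elements of finite order.
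\end{enumerate}
In particular, the higher index in $K_0(C^*_r(G))$ determines neither the index on the quotient orbifold nor $\ind_{(g)}D$ for any nontrivial $g$ of finite order.
\end{theorem}

\begin{proof}
We use two standard facts about the fundamental group of a graph of groups. Every finite subgroup is conjugate into a vertex group. If two elements of vertex groups are conjugate, then one passes from one to the other by conjugations within vertex groups and identifications along edge groups.

Let $H_0=H\times\bigoplus_{m\ge2}\Z/m$. Given $H_n$, form a graph of groups with central vertex group $H_n$. For each ordered pair $(A,B)$ of finite subgroups of $H_n$, add the vertex group $\widehat{A\times B}$ of Lemma~\ref{lem:finite}, joined to the centre by two edges with groups $A$ and $B$. Let $H_{n+1}$ be the fundamental group. Since $\widehat{A\times B}$ retracts onto $A\times B$, it creates no new conjugacy within either factor and none between nontrivial elements of different factors. So non-conjugate elements of $H_n$ remain non-conjugate in $H_{n+1}$.

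Put $H_\infty=\bigcup_nH_n$. The Higman--Neumann--Neumann embedding \cite[Theorem IV.3.1]{LS} places $H_\infty$ in a two-generator group $G$. This is an HNN extension of $H_\infty*\Z*\Z$ along free subgroups. Hence it creates no new conjugacy among elements of finite order, and every finite subgroup of $G$ is conjugate into some $H_n$.

(1) Let $A,B$ be finite subgroups of $G$. Conjugation does not change classes in $K_0$, so we may assume that they are the factors of a subgroup $A\times B\subset\widehat{A\times B}\subset G$. Inducing to $A\times B$, we get
\[
[A,\sigma]=|B|\dim\sigma\cdot[P_{A\times B}],\qquad[B,\sigma']=|A|\dim\sigma'\cdot[P_{A\times B}].
\]
By iteration, every element of $\Kfin(\cB_p(G))$ is an integer multiple of a single class $[P_A]$. That class has trace $1/|A|\ne0$, so the trace is injective. It is onto $\Q$ because $G$ has subgroups of every finite order.

(2) If $\varphi$ vanishes on the nontrivial elements of finite order, then $\ind_\varphi D=\varphi(1)\tau^{(1)}_*(\mu_p[D])$. Conversely, suppose that $\ind_\varphi D$ depends only on $\mu_p[D]$, and let $A$ be a finite cyclic subgroup. For each character $\chi$ of $A$ take an operator $D_\chi$ with $\mu_1[D_\chi]=[P_\chi]$. By (1), the class $\mu_p[D_\chi]$ is independent of $\chi$. Hence so is
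\[
\ind_\varphi D_\chi=\frac1{|A|}\sum_{h\in A}\overline{\chi(h)}\,\varphi(h).
\]
By Fourier inversion $\varphi$ vanishes on $A\setminus\{1\}$.

The last statement follows by taking $\varphi$ to be the constant $1$ or the indicator function of a conjugacy class.
\end{proof}

\section{Applications and Further Remarks}\label{sec:appl}

\subsection{Two questions of Weinberger and Yu}
For the maximal algebra of any group, \cite[Theorem 2.3]{WY} proves two statements. If $g\ne1$ has finite order, no nonzero multiple of $[P_g]$ comes from $K_0^G(EG)$. If $g_1,g_2$ have different finite orders, then $[P_{g_1}]$ and $[P_{g_2}]$ generate a group of rank two. The reduced versions of both are posed there as open problems, and both are false.

\begin{theorem}\label{thm:fp}
There is a finitely presented group $U$ with the following property. For every $1<p\le2$ and $m\ge2$ it has an element $g_m$ of order $m$ with $m[P_{g_m}]=[1]$ in $K_0(\cB_p(U))$. For $p=2$ it follows that:
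\begin{enumerate}
\item the classes $[P_{g_m}]$, $m\ge2$, together generate a group of rank one;
\item $m[P_{g_m}]$ lies in the image of $K_0^U(EU)\to K_0(C_r^*(U))$;
\item the assembly map $K_0^U(\underline EU)\to K_0(C^*_r(U))$ has a kernel of infinite rank.
\end{enumerate}
\end{theorem}

\begin{proof}
By Higman \cite{Hi}, there is a finitely presented group $U$ containing every finitely generated recursively presented group. It contains all the groups of Theorem~\ref{thm:core}. This gives the identity and (1). It also gives (2), since $[1]$ is the image of a free orbit. The differences $m[P_{g_m}]-[1]$ lift to classes in $K_0^U(\underline EU)$ induced from finite subgroups. These classes are independent, because the localized index of the $m$-th is positive at $g_m$ and zero at $g_{m'}$ for $m'>m$.
\end{proof}

\subsection{An invertible operator with nonzero localized indices}

\begin{theorem}\label{thm:deRham}
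Let $m\ge2$. There are a finitely presented group $G$, a cyclic subgroup $F$ of order $m$, and a connected $14$-dimensional manifold $M$ with a proper co-compact $G$-action, with the following property. For every invariant metric, the de Rham operator $D=d+d^*$, graded by parity of degree, is invertible on $L^2$-forms, and
\[
\ind_{(g)}D=-4\qquad\text{for all }g\in F\setminus\{1\}.
\]
The operator on $G\backslash M$ has index $-4(m-1)$.
\end{theorem}

\begin{proof}
Embed $G_{m,2}$ in $G_1=U\times F$ by the inclusion and the retraction. Then $G_1$ retracts onto the image of $F$, which we again call $F$. By Farber and Weinberger \cite{FW}, there is a closed $6$-manifold $B$ such that zero is not in the spectrum of the Laplacian on $L^2$-forms of any degree on the universal cover $\tilde B$. Passing to a double cover, we may assume $B$ is oriented. Put $G=G_1\times\pi_1(B)$.

Since $m[P_F]=[1]$, for some $a$ there is a matrix over $C^*_r(G)$ defining an isomorphism
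\[
\ell^2(G)^{a+1}\longrightarrow\ell^2(G/F)^m\oplus\ell^2(G)^a.
\]
Approximate it by a matrix over $\Q(i)G$, clear denominators, and separate real and imaginary parts. We obtain a $\Z G$-homomorphism
\[
\partial:(\Z G)^{2a+2}\longrightarrow\Z[G/F]^{2m}\oplus(\Z G)^{2a}
\]
whose $\ell^2$-completion is invertible.

We realize $\partial$ by handles, all attached so that $G$ preserves an orientation. Let $F$ act faithfully by scalars on $\C^3$, with unit disc $D(\C^3)$. Attach finitely many free orbits of $1$-handles to $G_1\times_F(D^3\times D(\C^3))$ to make it connected, and multiply by $\tilde B$. This gives a connected $15$-dimensional $G$-manifold $Y_0$. At boundary points fixed by $F$, attach $2m$ orbits of $1$-handles $G\times_F(D^1\times D^8\times D(\C^3))$. Attach also $2a$ free orbits of $1$-handles, and call the result $Y_1$. Then $H_1(Y_1,Y_0)$ is the target of $\partial$.

The manifold $Y_0$ is connected, and $Y_1$ has handles only of index at most $7$. So $\partial Y_1$ is connected and $\pi_1(\partial Y_1)\to H_1(Y_1,Y_0)$ is onto. The points with nontrivial stabilizer have codimension $6$. By general position, the images under $\partial$ of the basis vectors are represented by circles in the free part of $\partial Y_1$ which project to disjoint embedded circles in the quotient. Their normal bundles are trivial by orientability. Attach free orbits of $2$-handles along them to obtain $Y$, and put $M=\partial Y$. The cellular chain complex of $(Y,Y_0)$ is $\partial$.

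The kernel of $G\to F$ acts freely and co-compactly on $Y$, so the usual $L^2$-theory of coverings applies \cite[Chapters 1, 2 and 12]{Lu}. The cellular $\ell^2$-chain complex of $\tilde B$ is contractible, and hence so is that of the product $Y_0$. The complex of $(Y,Y_0)$ is contractible by the choice of $\partial$. The same follows for $Y$, for $(Y,M)$ by Poincar\'e duality, and then for $M$. By the comparison of the combinatorial and analytic Laplacians near zero, $D$ is invertible. In particular $\ind_{(1)}D=0$.

For the de Rham operator, the integrand of \eqref{eq:WW} is the Euler form of the fixed point set. So $\ind_{(g)}D$ is the orbifold Euler characteristic of $Z_G(g)\backslash M^g$. Let $g\in F\setminus\{1\}$. Since $M^g$ is the boundary of the $9$-dimensional manifold $Y^g$, this number is twice the orbifold Euler characteristic of $Z_G(g)\backslash Y^g$. The retraction shows that the fixed point set of $g$ in $G/F$ is $Z_G(g)/F$. Thus $Y_0$ contributes $\chi(B)/m$, which is zero by the $L^2$-index theorem. Each of the $2m$ orbits of handles with stabilizer $F$ contributes $-1/m$, and the free handles contribute nothing. Hence $\ind_{(g)}D=-4$.

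The elements of $F$ are pairwise non-conjugate, and no other conjugacy class has fixed points. Summing the localized indices gives the last assertion.
\end{proof}

\subsection{Further remarks}

\begin{remark}
Theorem~\ref{thm:deRham} shows that invertibility on $L^2$ does not force $\mu_1[D]$ to vanish. That implication is used in \cite[Section 6.3]{WW} to obstruct positive scalar curvature. For spin manifolds the obstruction remains valid for another reason. If the scalar curvature is at least $\kappa>0$, the Lichnerowicz formula and semigroup domination \cite{HSU} bound the spinor heat kernel pointwise by $e^{-\kappa t/4}$ times the scalar heat kernel. The heat kernel expression for the localized index in \cite[Section 5]{WW} then gives
\[
|\ind_{(g)}D|\le\operatorname{rank}(\cE)\,e^{-\kappa t/4}\operatorname{Tr}e^{-t\Delta_{G\backslash M}},
\]
which tends to zero as $t\to\infty$.
\end{remark}

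\begin{remark}\label{rem:max}
Our method does not reach the maximal group $C^*$-algebra. Lemma~\ref{lem:bessel} fails in the trivial representation of $L$. Indeed, the retraction onto $F$ shows that the classes $[P_\chi]$ remain independent in $K_0(C^*(G_{m,p}))$. We leave open whether the maximal higher index always determines the localized indices, and with it \cite[Conjecture 1.1]{WY}.
\end{remark}

\end{document}
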